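# A SHORT PROOF OF THE PRINCIPAL PART FORMULA FOR BINARY TRI-HERMITIAN FORMS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of Yukie's principal part formula for the zeta function of the space of binary tri-Hermitian forms. The singular terms are unfolded in one absolutely convergent integral, with no Eisenstein series, truncation or correction terms.

## Introduction

Let $k$ be a number field and $k_1$ a cubic field extension of $k$. The group $\mathrm{GL}(1)_k\times \mathrm{GL}(2)_{k_1}$ acts on an eight dimensional space $V$ of binary tri-Hermitian forms [3]. Yukie found the principal part of its zeta function in [11, Theorem (3.6)]. We reprove that result, for all test functions and characters allowed there, as Theorem (3.3) below. No statement proved in [11] is used.

The difficulty is that the singular terms in the Poisson summation formula are not separately integrable. Following Shintani [7] and Wright [10], Yukie multiplies them by a smoothed Eisenstein series, estimates its non-constant term, shifts contours, and cancels a pole by Wright's principle. We know of no other published proof for this space. In related problems one truncates the integral instead; see Levy [6] and Lee and Takloo-Bighash [5].

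The closest method is that of Kogiso [4] for binary cubic forms, which we describe as it is used in [1, §5]. The idea of unfolding the singular terms to the Borel subgroup without Eisenstein series is his. In that method the singular orbits are separated and damping terms are added to each. Convergence is then checked on several regions of the torus, by partial Fourier transforms and Poisson summation in individual coordinates.

Our simplification is to keep the orbits together. The non-zero singular points are partitioned by the translates of one subspace $Y$. The Poisson summation formula for $V$ itself exchanges the terms on $Y$ for the terms off $Y$, and the latter are small in the cusp, by the estimate that makes the zeta function converge. So the integrand can be unfolded as it stands. It is then evaluated by inserting a complex power of the height, as in the Rankin–Selberg method (compare [12]). We describe the singular points in §1, prove the estimate in §2, and deduce the formula in §3.

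We keep most of the notation of [11]. The adele rings of $k,k_1$ are $\mathbb A,\mathbb A_{k_1}$, with absolute values $|\ |$, $|\ |_{k_1}$ and groups of norm one ideles $\mathbb A^1,\mathbb A^1_{k_1}$. We write $\mathrm N,\mathrm{Tr}$ for the norm and trace of $k_1/k$, and $\langle\ \rangle$ for a fixed non-trivial character of $\mathbb A/k$. Put $m=[k:\mathbb Q]$. For $\lambda\in\mathbb R_+$, the ideles $\underline\lambda\in\mathbb A^\times$ and $\underline\lambda_{k_1}\in\mathbb A_{k_1}^\times$ have finite components $1$ and infinite components $\lambda^{1/m}$ and $\lambda^{1/(3m)}$ respectively. Both have absolute value $\lambda$, and $\mathrm N(\underline\lambda_{k_1})=\underline\lambda=\underline\lambda_{k_1}^3$.

For each of the two fields, additive adelic spaces have covolume $1$ with respect to their rational points, and the group of norm one idele classes has volume $1$. The measure on the ideles is the product of this last measure and $d^\times\lambda=d\lambda/\lambda$. Idele class characters are taken to be trivial on the $\underline\lambda$, respectively the $\underline\lambda_{k_1}$. This is the usual normalization, and it loses nothing, since the zeta function depends only on their restrictions to norm one ideles.

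## §1 The space and its singular points

Let $G=\mathrm{GL}(1)_k\times\mathrm{GL}(2)_{k_1}$, viewed over $k$, and let $\sigma_1,\sigma_2,\sigma_3$ be the $k$-embeddings of $k_1$ in $\bar k$. A point of $V_k$ is a quadruple $x=(x_0,x_1,x_2,x_3)\in k\oplus k_1\oplus k_1\oplus k$. We identify it with the tensor $(x_{ijl})\in\bar k^2\otimes\bar k^2\otimes\bar k^2$ given by $x_{111}=x_0$, $x_{222}=x_3$ and

$$(x_{211},x_{121},x_{112})=(x_1^{\sigma_1},x_1^{\sigma_2},x_1^{\sigma_3}),\qquad (x_{122},x_{212},x_{221})=(x_2^{\sigma_1},x_2^{\sigma_2},x_2^{\sigma_3}).$$

An element $g=(t_1,g_2)$ acts as $t_1\,g_2^{\sigma_1}\otimes g_2^{\sigma_2}\otimes g_2^{\sigma_3}$. Let $B\subset G$ be the subgroup where $g_2$ is lower triangular, and put

$$a(t_{21},t_{22})=\begin{pmatrix}t_{21}&0\\0&t_{22}\end{pmatrix},\qquad n(u)=\begin{pmatrix}1&0\\u&1\end{pmatrix},\qquad \tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

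Let $u\mapsto u^\#$ be the quadratic map on $k_1$ with $uu^\#=\mathrm N(u)$, and let $u\times v=(u+v)^\#-u^\#-v^\#$. Expanding the tensor product gives

$$\begin{aligned}
a(t_{21},t_{22})x&=\big(\mathrm N(t_{21})x_0,\ t_{22}t_{21}^{-1}\mathrm N(t_{21})x_1,\ t_{21}t_{22}^{-1}\mathrm N(t_{22})x_2,\ \mathrm N(t_{22})x_3\big),\\
n(u)x&=\big(x_0,\ x_1+ux_0,\ x_2+u\times x_1+u^\#x_0,\ x_3+\mathrm{Tr}(ux_2)+\mathrm{Tr}(u^\#x_1)+\mathrm N(u)x_0\big),\\
\tau x&=(x_3,x_2,x_1,x_0).
\end{aligned}\tag{1.1}$$

Let $\Delta(x)$ be the discriminant of the binary quadratic form $\det\big(v_1(x_{ij1})+v_2(x_{ij2})\big)$. The first two tensor factors multiply this form by their determinants, and the third makes a linear substitution in $v$. Hence $\Delta(gx)=t_1^4\,\mathrm N(\det g_2)^2\Delta(x)$. From the definition,

$$\Delta(0,0,x_2,x_3)=0,\qquad \Delta(1,0,x_2,x_3)=x_3^2+4\mathrm N(x_2).\tag{1.2}$$

Put $V_k^{\rm ss}=\{x\in V_k\mid\Delta(x)\ne0\}$ and $Y=\{x\in V\mid x_0=x_1=0\}$. The subspace $Y$ is stable under $B$.

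**Proposition (1.3)** *We have*
$$V_k=V_k^{\rm ss}\ \sqcup\ \{0\}\ \sqcup\coprod_{\gamma\in G_k/B_k}\gamma\,(Y_k\setminus\{0\}).$$

*Proof.* By (1.2), no $\gamma Y_k$ meets $V_k^{\rm ss}$. If $\gamma\notin B_k$, then $\gamma=b\tau b'$ with $b,b'\in B_k$, so $Y\cap\gamma Y=b(Y\cap\tau Y)=\{0\}$. Thus the union is disjoint.

Now let $x\ne0$ and $\Delta(x)=0$. The last coordinate of $n(u)x$ is a non-zero polynomial in $u$. Replacing $x$ by some $\tau n(u)x$, we may therefore assume $x_0\ne0$. After applying $n(-x_1/x_0)$ and a scalar, we have $x=(1,0,x_2,x_3)$ with $x_3^2=-4\mathrm N(x_2)$.

If $x_2=0$, then $x_3=0$ and $\tau x\in Y_k$. Otherwise $x_3\neq0$, because $k_1$ is a field. Put $u=-x_3/(2x_2)$. Then
$$\mathrm{Tr}(ux_2)=-\tfrac32x_3,\qquad \mathrm N(u)=\tfrac12x_3,\qquad u^\#=-x_2.$$
So $n(u)x=(1,u,0,0)$, and $\tau n(u)x\in Y_k$.

Q.E.D.

## §2 The zeta function and an estimate for theta series

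Let $G^0_{\mathbb A}$ be the group of $(t_1,g_2)\in G_{\mathbb A}$ with $|t_1|=|\det g_2|_{k_1}=1$, and let $K$ be its standard maximal compact subgroup. Let $B^0_{\mathbb A}$ be the group of elements

$$b=(t_1,a(t_{21},t_{22})n(u)),\qquad t_1\in\mathbb A^1,\quad t_{21},t_{22}\in\mathbb A^1_{k_1},\quad u\in\mathbb A_{k_1},$$

with the measure $db=d^\times t_1\,d^\times t_{21}\,d^\times t_{22}\,du$. The quotient $B^0_{\mathbb A}/B_k$ is compact of volume $1$.

Put $a_\mu=a(\underline\mu_{k_1},\underline\mu_{k_1}^{-1})$. Every $g\in G^0_{\mathbb A}$ can be written as $\kappa a_\mu b$ with $\kappa\in K$ and $b\in B^0_{\mathbb A}$. The number $\mu=\mu(g)$ depends only on $gB_k$. As in [11], the Haar measure is

$$dg=\mu^{-2}\,d\kappa\,d^\times\mu\,db,\qquad \textstyle\int_Kd\kappa=1.\tag{2.1}$$

We use two classical facts about $\mathrm{GL}(2)$.

(a) (Reduction theory [2].) There is $0<\eta\le1$ such that every coset $gG_k$ contains an element with $\mu\ge\eta$. Hence the integral of a non-negative function over $G^0_{\mathbb A}/G_k$ is at most its integral over the part $\mu\geq\eta$ of $G^0_{\mathbb A}/B_k$.

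(b) (The volume; see [9].) The volume of $G^0_{\mathbb A}/G_k$ is $\mathfrak V_{k_12}=Z_{k_1}(2)/\operatorname{Res}_{s=1}Z_{k_1}(s)$. Here $Z_{k_1}(s)$ is the completed Dedekind zeta function, including the factor $|\mathrm{disc}\,k_1|^{s/2}$. This fact serves only to name the constant.

Let $\omega=(\omega_1,\omega_2)$ be a pair of idele class characters of $k$ and $k_1$, and put $\omega(g)=\omega_1(t_1)\omega_2(\det g_2)$. Define $g^\iota=(t_1^{-1},\tau\,{}^tg_2^{-1}\tau)$. This is an involutive automorphism of $G^0_{\mathbb A}$, so it preserves $dg$. It also preserves $G_k$, $B_k$, $K$, $B^0_{\mathbb A}$ and each $a_\mu$. In particular $\mu(g^\iota)=\mu(g)$. Clearly $\omega(g^\iota)=\omega(g)^{-1}$.

The symmetric bilinear form
$$[x,y]=\sum x_{ijl}(\tau y)_{ijl}=x_0y_3+\mathrm{Tr}(x_1y_2+x_2y_1)+x_3y_0$$
is non-degenerate and satisfies $[gx,g^\iota y]=[x,y]$. For a Schwartz–Bruhat function $\Phi\in\mathscr S(V_{\mathbb A})$, put

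$$\widehat\Phi(x)=\int_{V_{\mathbb A}}\Phi(y)\langle[x,y]\rangle\,dy,\qquad\Phi_\lambda(x)=\Phi(\underline\lambda x).$$

Then $\widehat{\Phi_\lambda}=\lambda^{-8}(\widehat\Phi)_{1/\lambda}$. For $g\in G^0_{\mathbb A}$, the Fourier transform of $\Phi(g\,\cdot)$ is $\widehat\Phi(g^\iota\,\cdot)$. The Poisson summation formula therefore reads

$$\sum_{x\in V_k}\Phi(gx)=\sum_{x\in V_k}\widehat\Phi(g^\iota x).\tag{2.2}$$

**Definition (2.3)** *Put*
$$P(\Phi,\omega)=\int_{G^0_{\mathbb A}/G_k}\omega(g)\sum_{x\in V_k^{\rm ss}}\Phi(gx)\,dg,$$
$$Z(\Phi,\omega,s)=\int_0^\infty\lambda^sP(\Phi_\lambda,\omega)\,d^\times\lambda,\qquad Z_+(\Phi,\omega,s)=\int_1^\infty\lambda^sP(\Phi_\lambda,\omega)\,d^\times\lambda.$$

The last two are the functions of [11, Definition (2.3)]. All convergence questions are settled by the following lattice point estimate, which is of a standard kind.

**Lemma (2.4)** *Fix $\Phi\in\mathscr S(V_{\mathbb A})$ and $M\ge9$. Let $g\in G^0_{\mathbb A}$ and $\mu=\mu(g)$. The following bounds hold uniformly in $g$ and $\lambda$.*

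(1) *If $\mu\ge\eta$ and $\lambda>0$, then* $\displaystyle\sum_{x\in V_k\setminus Y_k}|\Phi_\lambda(gx)|\ll\lambda^{-3M-9}\mu^{9-M}$.

(2) *For all $\mu>0$,* $\displaystyle\sum_{y\in Y_k\setminus\{0\}}|\Phi(gy)|\ll\mu^M$.

*Proof.* Both sums depend only on $gB_k$. So we may take $g=\kappa a_\mu b$ with $b$ in a fixed compact subset of $B^0_{\mathbb A}$. The finite part of $g$ then stays in a compact set. Hence only the points of a fixed lattice $L\subset V_k$, of rank $8m$, contribute.

Choose a norm on $V_k\otimes_{\mathbb Q}\mathbb R$, on which the infinite part of $g$ acts. For each $r\geq0$ and all non-zero $x\in L$,

$$|\Phi_\lambda(gx)|\ll_r\big(\lambda^{1/m}\|a_\mu bx\|\big)^{-r}.$$

By (1.1), $a_\mu$ multiplies the four coordinates by $\mu^{1/m},\ \mu^{1/(3m)},\ \mu^{-1/(3m)},\ \mu^{-1/m}$. The maps $b^{\pm1}$ are uniformly bounded and preserve $Y$.

(1) For $x\in L\setminus Y_k$, the pair $(x_0,x_1)$ is a non-zero point of a fixed lattice. So the first two coordinates of $bx$ form a vector of norm $\gg1$. For $\mu\ge\eta$ we thus have both
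$$\|a_\mu bx\|\gg\mu^{1/(3m)}\qquad\text{and}\qquad\|a_\mu bx\|\gg\mu^{-1/m}\|x\|.$$
Take $r=3mM+9m$. Use the first inequality for $3mM$ of the factors and the second for the remaining $9m$. Since $\sum_{x\in L\setminus\{0\}}\|x\|^{-9m}$ converges, (1) follows.

(2) Let $y\in L\cap Y_k$. If $\mu\le1$, then $\|a_\mu by\|\gg\mu^{-1/(3m)}\|y\|$, and we take $r=3mM$. If $\mu\ge1$, then $\|a_\mu by\|\gg\mu^{-1/m}\|y\|$, and we take $r=mM$. In both cases $r\geq9m$, so the sum over $y\neq0$ converges.

Q.E.D.

Since $V_k^{\rm ss}\subset V_k\setminus Y_k$, part (1), together with (a) and (2.1), shows that $P(\Phi_\lambda,\omega)$ converges absolutely and is $\ll\lambda^{-3M-9}$ for every $M\geq9$. Consequently $Z(\Phi,\omega,s)$ converges absolutely for $\mathrm{Re}(s)>36$, and $Z_+(\Phi,\omega,s)$ is entire.

## §3 The principal part formula

**Definition (3.1)** *For $\Psi_1\in\mathscr S(\mathbb A)$ and $\Psi_2\in\mathscr S(\mathbb A_{k_1})$, put*
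$$\Sigma_1(\Psi_1,\omega_1,s)=\int_{\mathbb A^\times/k^\times}|t|^s\omega_1(t)\sum_{x\in k^\times}\Psi_1(tx)\,d^\times t,$$
$$\Sigma_{k_11}(\Psi_2,\omega_2,s)=\int_{\mathbb A_{k_1}^\times/k_1^\times}|t|_{k_1}^s\omega_2(t)\sum_{x\in k_1^\times}\Psi_2(tx)\,d^\times t.$$

By Tate [8], these converge for $\mathrm{Re}(s)>1$ and continue meromorphically to $\mathbb C$, with at most simple poles at $s=0,1$. The residue at $s=1$ is the integral of the test function if the character is trivial, and is $0$ otherwise. We write $\Sigma_{k_11,(i)}(\Psi_2,\omega_2,1)$ for the coefficient of $(s-1)^i$ in the Laurent expansion of $\Sigma_{k_11}$ at $s=1$.

**Definition (3.2)** (1) *For $\Phi\in\mathscr S(V_{\mathbb A})$, put*
$$R_1\Phi(x_2)=\int_{\mathbb A}\Phi(0,0,x_2,x_3)\,dx_3,\qquad R_2\Phi(x_3)=\Phi(0,0,0,x_3),\qquad M_\omega\Phi(x)=\int_K\omega(\kappa)\Phi(\kappa x)\,d\kappa.$$

(2) *Each of the following symbols is $1$ if its condition holds, and $0$ otherwise:*
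$$\begin{aligned}
\delta_\#(\omega)&:\quad\omega_1=1\ \text{ and }\ \omega_2=1;\\
\delta_1(\omega)&:\quad\omega_1=\omega_2|_{\mathbb A^\times}\ \text{ and }\ \omega_2^2=\omega_2\circ\mathrm N;\\
\delta_2(\omega)&:\quad\omega_1\circ\mathrm N=1\ \text{ and }\ \omega_2=1.
\end{aligned}$$

These symbols are unchanged by $\omega\mapsto\omega^{-1}$. Since $Z(\Phi,\omega,s)=Z(M_\omega\Phi,\omega,s)$ and $M_\omega$ is idempotent, the hypothesis of the theorem is no restriction.

**Theorem (3.3)** (Yukie) *If $M_\omega\Phi=\Phi$, then $Z(\Phi,\omega,s)$ continues meromorphically to $\mathbb C$, and*

$$\begin{aligned}
Z(\Phi,\omega,s)={}&Z_+(\Phi,\omega,s)+Z_+(\widehat\Phi,\omega^{-1},8-s)\\
&+\mathfrak V_{k_12}\,\delta_\#(\omega)\left(\frac{\widehat\Phi(0)}{s-8}-\frac{\Phi(0)}{s}\right)\\
&+\delta_2(\omega)\left(\frac{\Sigma_1(R_2\widehat\Phi,\omega_1^{-1},2)}{s-6}-\frac{\Sigma_1(R_2\Phi,\omega_1,2)}{s-2}\right)\\
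&+\delta_1(\omega)\left(-\frac{3\Sigma_{k_11,(-1)}(R_1\widehat\Phi,\omega_2^{-1},1)}{(s-4)^2}+\frac{\Sigma_{k_11,(0)}(R_1\widehat\Phi,\omega_2^{-1},1)}{s-4}\right)\\
&-\delta_1(\omega)\left(\frac{3\Sigma_{k_11,(-1)}(R_1\Phi,\omega_2,1)}{(s-4)^2}+\frac{\Sigma_{k_11,(0)}(R_1\Phi,\omega_2,1)}{s-4}\right).
\end{aligned}$$

*Proof.* The hypothesis says that $\omega(\kappa)\Phi(\kappa x)=\Phi(x)$ for all $\kappa\in K$. It is inherited by $(\Phi_\lambda,\omega)$ and, on taking Fourier transforms, by $(\widehat\Phi,\omega^{-1})$. Define functions on $G^0_{\mathbb A}/B_k$ by

$$\theta(\Phi,g)=\sum_{y\in Y_k\setminus\{0\}}\Phi(gy),\qquad f(g)=\theta(\widehat\Phi,g^\iota)-\theta(\Phi,g).$$

The two terms of $f$ can grow as $\mu\to\infty$. The main point is that their difference does not.

**Proposition (3.4)** *The integral*
$$F(z)=\int_{G^0_{\mathbb A}/B_k}\omega(g)\,\mu(g)^{-z}f(g)\,dg$$
*converges absolutely and is holomorphic for $\mathrm{Re}(z)>-2$. Moreover,*
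$$P(\Phi,\omega)-P(\widehat\Phi,\omega^{-1})=\mathfrak V_{k_12}\,\delta_\#(\omega)\big(\widehat\Phi(0)-\Phi(0)\big)+F(0).$$

*Proof.* Separating the terms in $Y_k$ from the others in (2.2) gives

$$f(g)=\Phi(0)-\widehat\Phi(0)+\sum_{x\in V_k\setminus Y_k}\big(\Phi(gx)-\widehat\Phi(g^\iota x)\big).$$

By Lemma (2.4)(1), $f$ is therefore bounded for $\mu\ge1$. By Lemma (2.4)(2), $f\ll\mu^M$ for every $M\geq 9$. In view of (2.1), this proves the first assertion.

Now split (2.2) according to Proposition (1.3). Since $\iota$ permutes $G_k/B_k$, we get

$$\sum_{x\in V_k^{\rm ss}}\Phi(gx)-\sum_{x\in V_k^{\rm ss}}\widehat\Phi(g^\iota x)=\widehat\Phi(0)-\Phi(0)+\sum_{\gamma\in G_k/B_k}f(g\gamma).$$

Multiply by $\omega(g)$ and integrate over $G^0_{\mathbb A}/G_k$, substituting $g\mapsto g^\iota$ in the second term. The last sum unfolds to $F(0)$, because $f$ is integrable on $G^0_{\mathbb A}/B_k$.

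Q.E.D.

For large $\mathrm{Re}(z)$, the two terms of $f$ can be integrated separately.

**Proposition (3.5)** *For $\mathrm{Re}(z)>7$,*
$$\int_{G^0_{\mathbb A}/B_k}\omega(g)\,\mu(g)^{-z}\theta(\Phi,g)\,dg=\delta_1(\omega)\,\Sigma_{k_11}(R_1\Phi,\omega_2,1+z)+\delta_2(\omega)\,\Sigma_1(R_2\Phi,\omega_1,2+z).$$

*Proof.* The integral and the sum converge absolutely by Lemma (2.4)(2), used with $M=9$ for $\mu\ge1$ and with $M$ large for $\mu\le1$. The integrand is left $K$-invariant, so we may take $g=a_\mu t\,n(u)$ with $t=(t_1,a(t_{21},t_{22}))$. Put
$$p=t_1t_{21}t_{22}^{-1}\mathrm N(t_{22})\in\mathbb A^1_{k_1},\qquad q=t_1\mathrm N(t_{22})\in\mathbb A^1.$$
By (1.1),
$$g\,(0,0,x_2,x_3)=\big(0,\ 0,\ \underline\mu_{k_1}^{-1}p\,x_2,\ \underline\mu^{-1}q\,(x_3+\mathrm{Tr}(ux_2))\big).$$

If $x_2\ne0$, the map $u\mapsto\mathrm{Tr}(ux_2)$ is a surjective homomorphism $\mathbb A_{k_1}/k_1\to\mathbb A/k$, and so it carries Haar measure to Haar measure. The integral over $u$ and the sum over $x_3\in k$ then combine into an integral over $\mathbb A$. The terms with $x_2=0$ do not involve $u$. Hence

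$$\int_{\mathbb A_{k_1}/k_1}\theta(\Phi,g)\,du=\mu\sum_{x_2\in k_1^\times}R_1\Phi(\underline\mu_{k_1}^{-1}p\,x_2)+\sum_{x_3\in k^\times}R_2\Phi(\underline\mu^{-1}q\,x_3).$$

The variable $t$ runs over a compact group of volume $1$. We use the coordinates $(p,t_1,t_{22})$ on it for the first sum, and $(q,t_{21},t_{22})$ for the second. Both changes of coordinates are automorphisms, so they preserve the measure. In these coordinates,

$$\begin{aligned}
\omega(g)&=\omega_2(p)\cdot\omega_1(t_1)\omega_2(t_1)^{-1}\cdot\omega_2\big(t_{22}^2\mathrm N(t_{22})^{-1}\big)\\
&=\omega_1(q)\cdot\omega_2(t_{21})\cdot\omega_2(t_{22})\,\omega_1(\mathrm N(t_{22}))^{-1}.
\end{aligned}$$

Integration over $(t_1,t_{22})$ gives $\delta_1(\omega)$ in the first case. Integration over $(t_{21},t_{22})$ gives $\delta_2(\omega)$ in the second. The remaining integrals, taken against $\mu^{-2-z}d^\times\mu$, are the stated Tate integrals in the variables $\underline\mu_{k_1}^{-1}p$ and $\underline\mu^{-1}q$.

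Q.E.D.

Apply Proposition (3.5) to $(\Phi,\omega)$ and, after substituting $g\mapsto g^\iota$, to $(\widehat\Phi,\omega^{-1})$. This gives

$$\begin{aligned}
F(z)={}&\delta_1(\omega)\big(\Sigma_{k_11}(R_1\widehat\Phi,\omega_2^{-1},1+z)-\Sigma_{k_11}(R_1\Phi,\omega_2,1+z)\big)\\
&+\delta_2(\omega)\big(\Sigma_1(R_2\widehat\Phi,\omega_1^{-1},2+z)-\Sigma_1(R_2\Phi,\omega_1,2+z)\big)
\end{aligned}\tag{3.6}$$

for $\mathrm{Re}(z)>7$, and hence for $\mathrm{Re}(z)>-2$ by analytic continuation. So $F(0)$ is the constant term of the Laurent expansion of the right side at $z=0$.

We now replace $\Phi$ by $\Phi_\lambda$. A change of variables gives

$$\begin{aligned}
\Sigma_{k_11}(R_1\Phi_\lambda,\omega_2,1+z)&=\lambda^{-4-3z}\,\Sigma_{k_11}(R_1\Phi,\omega_2,1+z),\\
\Sigma_1(R_2\Phi_\lambda,\omega_1,2)&=\lambda^{-2}\,\Sigma_1(R_2\Phi,\omega_1,2).
\end{aligned}$$

For $\widehat{\Phi_\lambda}=\lambda^{-8}(\widehat\Phi)_{1/\lambda}$, the corresponding factors are $\lambda^{-4+3z}$ and $\lambda^{-6}$. Write
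$$c_i=\Sigma_{k_11,(i)}(R_1\Phi,\omega_2,1),\qquad\widehat c_i=\Sigma_{k_11,(i)}(R_1\widehat\Phi,\omega_2^{-1},1).$$
Since $\lambda^{\pm3z}=1\pm3z\log\lambda+O(z^2)$, Proposition (3.4) and (3.6) give

$$\begin{aligned}
P(\Phi_\lambda,\omega)={}&\lambda^{-8}P\big((\widehat\Phi)_{1/\lambda},\omega^{-1}\big)+\mathfrak V_{k_12}\,\delta_\#(\omega)\big(\lambda^{-8}\widehat\Phi(0)-\Phi(0)\big)\\
&+\delta_2(\omega)\big(\lambda^{-6}\Sigma_1(R_2\widehat\Phi,\omega_1^{-1},2)-\lambda^{-2}\Sigma_1(R_2\Phi,\omega_1,2)\big)\\
&+\delta_1(\omega)\,\lambda^{-4}\big(\widehat c_0-c_0+3(\widehat c_{-1}+c_{-1})\log\lambda\big).
\end{aligned}$$

Let $\mathrm{Re}(s)>36$, and integrate against $\lambda^sd^\times\lambda$ over $0<\lambda\le1$. The left side gives $Z(\Phi,\omega,s)-Z_+(\Phi,\omega,s)$. The first term on the right gives $Z_+(\widehat\Phi,\omega^{-1},8-s)$. For the others, we use

$$\int_0^1\lambda^{s-j}\,d^\times\lambda=\frac1{s-j},\qquad\int_0^1\lambda^{s-4}\log\lambda\,d^\times\lambda=-\frac1{(s-4)^2}.$$

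The result is the formula of the theorem. Its right side is meromorphic on $\mathbb C$, which gives the continuation.

Q.E.D.

**Remark (3.7)** Since $F$ is holomorphic at $z=0$, (3.6) shows that $\delta_1(\omega)\widehat c_{-1}=\delta_1(\omega)c_{-1}$. This is the relation obtained in [11] from Wright's principle. By Tate's residue formula, the coefficient of $(s-4)^{-2}$ is therefore
$$-6\,\delta_\#(\omega)\int_{Y_{\mathbb A}}\Phi(y)\,dy.$$
In particular, all poles are simple when $\Phi$ vanishes on $Y_{\mathbb A}$.

The functional equation also follows. The function $\Phi$ is even, because $(-1,1)\in K\cap G_k$, so it is the Fourier transform of $\widehat\Phi$. The right side of Theorem (3.3) is then invariant under $(\Phi,\omega,s)\mapsto(\widehat\Phi,\omega^{-1},8-s)$. Hence $Z(\Phi,\omega,s)=Z(\widehat\Phi,\omega^{-1},8-s)$.
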